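\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsthm,amsmath,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Example}[Lemma]{Example}
\newtheorem{Condition}[Lemma]{Condition}
\newtheorem{Construction}[Lemma]{Construction}
\newtheorem{Remark}[Lemma]{Remark}

\newcommand{\rt}{{\text{\o}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Xb}{\bar{X}}
\newcommand{\Sb}{\bar{S}}
\newcommand{\Tb}{\bar{\mathcal{T}}}
\newcommand{\gb}{\bar{\gamma}}
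\newcommand{\Nh}{\hat{N}}
\newcommand{\SQ}{S^{\sqcup}}
\newcommand{\deq}{\stackrel{d}{=}}
\newcommand{\gv}{\,|\,}

\begin{document}

\title[Local-field equations from Bayes' rule]{Local-field equations for
probabilistic cellular automata on trees from Bayes' rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Lacker, Ramanan and Wu that
describe a probabilistic cellular automaton near the root of a regular,
Galton-Watson or unimodular Galton-Watson tree by a closed recursion, the
local-field equation. The particle trajectories are viewed as a branching
process indexed by the generations of the tree. One use of Bayes' rule,
followed by a regrouping of factors, shows that a time step turns this
branching process into another one, with an explicit offspring kernel.
Unimodularity is applied once, and only to the initial states. As in the
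original theorems, the state space is Polish and the update rule is
measurable and may depend on the past.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Place a particle at each vertex of a locally finite tree $\T$, and let all
particles move simultaneously according to
\begin{equation}\label{eq:dyn}
X_v(k+1)=F^k\big(X_v[k],S_v[k],\xi_v(k+1)\big),
\qquad v\in\T,\ \ k\in\N_0:=\N\cup\{0\}.
\end{equation}
Here $X_v[k]=(X_v(0),\dots,X_v(k))$ is the trajectory of $v$, $S_v[k]$ is
the unordered list of the trajectories of its neighbors, and the noises
$\xi_v(k)$ are i.i.d. Such a system is called a \emph{probabilistic
cellular automaton}. Lacker, Ramanan and Wu \cite{LRW} showed that, on
three classes of trees, the law of the particles in a ball around the root
is generated by a recursion confined to that ball. In this
\emph{local-field equation}, the unseen neighbors of the boundary vertices
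are replaced by \emph{phantom particles}, drawn from a conditional law
that the recursion computes from its own past.

Our purpose is to give a simpler proof of their three main theorems
\cite[Theorems 2.3, 2.11 and 2.15]{LRW}, under the same hypotheses. The
idea can be seen on the line, so we begin there.

\subsection{An informal version of the argument on $\Z$}\label{se:Z}

Let the state space be countable, and write $z_i$ for a possible
trajectory of site $i$ up to time $k$. Suppose that these trajectories can
be sampled outward from the origin: first $(z_{-1},z_0,z_1)$ from a law
$\nu$, then $z_{i+1}$ from $\theta(\cdot\gv z_i,z_{i-1})$ for
$i=1,2,\dots$, and likewise on the left. A time step attaches to site $i$
a new state $y_i$, with probability $p(y_i\gv z_i,z_{i-1},z_{i+1})$. By
Bayes' rule, we may sample the new state of a site before its outer
neighbor instead of after it:
\[
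\theta(c\gv a,b)\,p(y\gv a,b,c)=q(y\gv a,b)\,R(c\gv a,b,y).
\]
Use a subscript $i$ for evaluation at
$(a,b,c,y)=(z_i,z_{i-1},z_{i+1},y_i)$. The right half-line contributes to
the joint law the formal product
\begin{equation}\label{eq:brackets}
\prod_{i\ge1}\theta_ip_i=(q_1R_1)(q_2R_2)(q_3R_3)\cdots
=q_1\,(R_1q_2)(R_2q_3)\cdots.
\end{equation}
The bracket $R_iq_{i+1}$ is a law for $(z_{i+1},y_{i+1})$, which depends
on sites $i$ and $i-1$ by the same rule for every $i$. So the trajectories
up to time $k+1$ can again be sampled outward. The factor $q_1$ left
outside the brackets is the law of the new state of site $1$ when its
outer neighbor is a phantom drawn from $\theta$. Thus
\eqref{eq:brackets} gives the local-field update and, at the same time,
the structure needed for the next step. Finally, the symmetry exchanging
sites $0$ and $1$ shows that $\theta$ can be read off from $\nu$.

\subsection{Additional features of the argument on trees}

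On a tree, the outer neighbor becomes the family of children, and the
computation is otherwise unchanged (Lemma \ref{le:bayes}). It remains to
recover the offspring kernel from the law of a ball. The ball of radius
two contains the children of a non-root vertex, and this gives the
Galton-Watson theorem. For the ball of radius one we must exchange the
root with a neighbor. We average out the noise first, so that the
exchange takes place at time zero, where the required symmetry is a
hypothesis (Proposition \ref{pr:reroot}).

One point of interpretation should be flagged. On a non-unimodular
Galton-Watson tree, the construction of \cite{LRW} may evaluate a
conditional law at points where it is not uniquely determined. The theorem
is false for arbitrary versions (Example \ref{ex:version}). We prove it
for the versions used implicitly in the proof in \cite{LRW}, and we
construct such versions explicitly. In the regular and unimodular cases
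every version works.

\subsection{Background and earlier work}

Local-field equations were derived for diffusions in
\cite{LRWdiffusion}. Combined with the convergence results of
\cite{LRWconvergence}, they describe the limits of empirical measures on
sparse random graphs. The only earlier proof of the discrete-time theorems
that we know is the one in \cite{LRW}. It propagates four properties in
time: a second-order Markov random field property, the homogeneity of the
conditional laws of subtrees, exchangeability at the root, and
unimodularity (Theorem 3.2, Proposition 4.1 and Lemmas 4.2--4.3 there).
It also uses three lemmas on conditional independence, and a rerooting
formula proved in Appendix C there. We propagate one property, by the
regrouping \eqref{eq:brackets}, and we use no result of \cite{LRW}. The
Markov and Gibbs properties on general graphs obtained in \cite{LRW} are
not needed here, and we do not reprove them.

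Several ingredients have precedents. Conditioning on the newest state of a
vertex is the usual update of a Bayesian filter, and it is one of the
steps in \cite[Proposition 4.1(ii)]{LRW}. Our concluding inductions follow
\cite{LRW}, and the mass transport in Section \ref{se:reroot} is a
noise-averaged form of the one in \cite{LRW,LRWdiffusion}. Factoring the
law of trajectories along a tree is the basis of the dynamic cavity method
\cite{KM,NB}, whose recursion is for trajectories in a subtree driven by
an imposed input. Fields generated outward from a neighborhood law appear
as edge-Markov processes in \cite{BBS} and as marked unimodular
Galton-Watson trees in \cite{DA}. A relative of Lemma \ref{le:bayes} in
ergodic theory is Bowen's result that splittings preserve Markov processes
over free groups \cite[Lemma 6.3]{Bowen}.

\subsection{Organization of the paper}

Section \ref{se:results} sets out the three constructions and theorems.
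Section \ref{se:branching} establishes the branching structure and deduces
the Galton-Watson theorem. Section \ref{se:reroot} treats regular and
unimodular trees together.

\section{Statements of main results}\label{se:results}

\subsection{Common notation and terminology}

We write $\Lc(\cdot)$ and $\Lc(\cdot\gv\cdot)$ for laws and regular
conditional laws, and $z_A=(z_v)_{v\in A}$. A \emph{kernel} is a Borel
probability kernel. For a Polish space $E$, let $\SQ(E)$ be the Polish
space of finite unordered lists of elements of $E$, that is, the disjoint
union of the symmetric powers of $E$. The length of a list $s$ is $|s|$.

\subsubsection{Labeling of trees}
Vertices carry the Ulam-Harris-Neveu labels
$\V=\{\rt\}\cup\bigcup_{n\ge1}\N^n$. Set
$\V_n=\{\rt\}\cup\N\cup\dots\cup\N^n$, with $\V_0=\{\rt\}$, and
$\V^0=\V\setminus\{\rt\}$. A label $v\in\V^0$ has a parent $\pi_v$,
children $C_v=\{vi:i\in\N\}$, and strict descendants
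$\V_{v+}=\{vu:u\in\V^0\}$. Put
$\V_{v-}=\V\setminus(\V_{v+}\cup\{v,\pi_v\})$. A tree is a set
$\T\subset\V$ that contains $\rt$ and the parents of its other elements,
and in which the children of each $v$ are $v1,\dots,vn$ for some finite
$n\ge0$. Let $N_v$ be the set of neighbors of $v$ in $\T$, empty if
$v\notin\T$, and let $d_v=|N_v|$.

\subsubsection{Dynamics}
States lie in a Polish space $\X$ with an isolated cemetery point
$\varpi$, and noises lie in a Polish space $\Xi$. The following is assumed
throughout.

\begin{Condition}\label{co:basic}
The tree $\T$ and the initial states $X_\V(0)$ satisfy
$\T=\{v:X_v(0)\ne\varpi\}$ a.s. The noises $(\xi_v(k))_{v\in\V,k\in\N}$
are i.i.d.\ and independent of $(\T,X_\V(0))$. Each map
$F^k\colon\X^{k+1}\times\SQ(\X^{k+1})\times\Xi\to\X\setminus\{\varpi\}$
is measurable.
\end{Condition}

For a countable family of trajectories, $\langle\cdot\rangle$ denotes the
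unordered list of those that do not start at $\varpi$ (the empty list, if
there are infinitely many). Set $S_v[k]=\langle X_{N_v}[k]\rangle$. The
particles in $\T$ follow \eqref{eq:dyn}, and the others stay at $\varpi$.
We write $X_v$ for the infinite trajectory. In \cite{LRW} the indicator
$1_{\{v\in\T\}}$ is carried along with $X_v$. It is a function of
$X_v(0)$, so omitting it changes neither hypotheses nor conclusions.

All three local-field equations iterate the following operation.

\begin{Construction}[Local step of depth $r\ge1$ with kernel $\eta$]
\label{cs:step}
Suppose $\Xb_{\V_r}[k]$ is given, and let
$\Tb=\{v\in\V_r:\Xb_v(0)\ne\varpi\}$.
\begin{itemize}
\item For $v\in\Tb\cap\V_{r-1}$, let $\Sb_v[k]$ be the unordered list of
the trajectories of the neighbors of $v$ in $\Tb$. For
$v\in\V_r\setminus\Tb$, let it be empty.
\item For $v\in\Tb\cap\N^r$, draw phantom neighborhoods
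$\Sb_v[k]\sim\eta(\cdot\gv\Xb_v[k],\Xb_{\pi_v}[k])$, conditionally
independently given $\Xb_{\V_r}[k]$.
\item With fresh i.i.d.\ copies $\bar\xi_v(k+1)$ of the noise, set
$\Xb_v(k+1)=F^k(\Xb_v[k],\Sb_v[k],\bar\xi_v(k+1))$ for $v\in\Tb$, and
$\Xb_v(k+1)=\varpi$ for $v\in\V_r\setminus\Tb$.
\end{itemize}
\end{Construction}

\subsection{The local-field equation on a regular tree}

\begin{Condition}\label{co:reg}
$\T$ is the infinite $\kappa$-regular tree, $\kappa\ge2$. The law of
$X_\T(0)$ is invariant under the automorphisms of $\T$. For each edge, the
initial states on its two sides are conditionally independent given those
at its two endpoints.
\end{Condition}

\begin{Construction}\label{cs:reg}
Start from $\Xb_{\V_1}(0)\deq X_{\V_1}(0)$. At time $k$, perform the local
step of depth $1$ with any version of
\[
\gb_k(\cdot\gv a,b)=\Lc\big(\Sb_\rt[k]\gv\Xb_\rt[k]=a,\ \Xb_1[k]=b\big).
\]
\end{Construction}

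\begin{Theorem}[Marginals on regular trees]\label{th:reg}
Under Condition \ref{co:reg}, Construction \ref{cs:reg} yields
$\Xb_{\V_1}\deq X_{\V_1}$.
\end{Theorem}

In \cite[Section 2.2]{LRW} there is no cemetery point, $F^k$ is a
symmetric function of $\kappa$ neighbors, and the phantoms form an ordered
vector of length $\kappa-1$, to which the root trajectory is appended.
Adjoining $\varpi$, extending $F^k$ to lists of other lengths and
forgetting the order puts this in the form above.

\subsection{The local-field equation on a Galton-Watson tree}

In a $\mathrm{GW}(\rho_\rt,\rho)$ tree the offspring numbers are
independent, with law $\rho_\rt$ at the root and $\rho$ elsewhere.

\begin{Condition}\label{co:GW}
$\T\sim\mathrm{GW}(\rho_\rt,\rho)$, and the following hold.
\begin{enumerate}[(a)]
\item For each $v\in\V^0$, $X_{\V_{v+}}(0)$ and $X_{\V_{v-}}(0)$ are
conditionally independent given $(X_v(0),X_{\pi_v}(0))$.
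\item One kernel is a version of
$\Lc((X_{vu}(0))_{u\in\V^0}\gv X_v(0),X_{\pi_v}(0))$ for all $v\in\V^0$.
\end{enumerate}
\end{Condition}

\begin{Construction}\label{cs:GW}
Start from $\Xb_{\V_2}(0)\deq X_{\V_2}(0)$. At time $k$, perform the local
step of depth $2$ with a version of
\begin{equation}\label{eq:GWkernel}
\gb_k(\cdot\gv a,b)=\Lc\big(\Sb_1[k]\gv\Xb_1[k]=a,\ \Xb_\rt[k]=b\big).
\end{equation}
\end{Construction}

This kernel is defined on the edge $(1,\rt)$ but is applied one generation
further down, so the version matters. Call a kernel \emph{common at time
$k$} if it is a version of $\Lc(S_v[k]\gv X_v[k],X_{\pi_v}[k])$ for all
$v\in\V^0$ at once. The proof in \cite[Section 4.2]{LRW} takes its version
to have this property.

\begin{Theorem}[Marginals on GW trees]\label{th:GW}
Under Condition \ref{co:GW}, common kernels exist at all times. Any such
kernels may be used as $\gb_k$ in Construction \ref{cs:GW}, in the sense
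that they satisfy \eqref{eq:GWkernel} at every step, and they yield
$\Xb_{\V_2}\deq X_{\V_2}$.

All versions of \eqref{eq:GWkernel} yield this conclusion if, for every
$k$ and $v\in\N^2$, the law of $(X_v[k],X_{\pi_v}[k])$ on $\{v\in\T\}$ is
absolutely continuous with respect to that of $(X_1[k],X_\rt[k])$.
\end{Theorem}

\subsection{The local-field equation on a unimodular Galton-Watson tree}

\begin{Condition}\label{co:UGW}
Condition \ref{co:GW} holds, where $\rho_\rt$ has finite mean and
$\rho(n)$ is proportional to $(n+1)\rho_\rt(n+1)$. In addition:
\begin{enumerate}[(a)]
\item Whenever $\PP(d_\rt=n)>0$, the conditional law given $d_\rt=n$ of
$\big(X_\rt(0),(X_{\sigma(i)u}(0))_{i\le n,\,u\in\V}\big)$ is the same for
all permutations $\sigma$ of $\{1,\dots,n\}$.
\item $(\T,X_\T(0))$ is unimodular \cite{AL}. That is,
\[
\E\sum_{v\in\T}H(\T,X_\T(0),\rt,v)=\E\sum_{v\in\T}H(\T,X_\T(0),v,\rt)
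\]
for every bounded Borel function $H\ge0$ on the space of isomorphism
classes of connected, locally finite, $\X$-marked graphs with two ordered
roots, equipped with the local topology.
\end{enumerate}
\end{Condition}

\begin{Construction}\label{cs:UGW}
Start from $(\Xb_{\V_1}(0),\Nh(0))\deq(X_{\V_1}(0),d_1)$. At time $k$, let
$\bar w=|\Sb_\rt[k]|/\Nh(k)$ on $\{1\in\Tb\}$ and $\bar w=0$ otherwise.
Take any kernel $\gb_k$ such that, for each Borel set $B$,
\begin{equation}\label{eq:UGWkernel}
\gb_k(B\gv\Xb_\rt[k],\Xb_1[k])
=\frac{\E\big[\bar w\,1_B(\Sb_\rt[k])\gv\Xb_\rt[k],\Xb_1[k]\big]}
      {\E\big[\bar w\gv\Xb_\rt[k],\Xb_1[k]\big]}
\quad\text{a.s.\ on }\{1\in\Tb\}.
\end{equation}
Perform the local step of depth $1$ with $\gb_k$, and set
$\Nh(k+1)=|\Sb_1[k]|$.
\end{Construction}

\begin{Theorem}[Marginals on UGW trees]\label{th:UGW}
Under Condition \ref{co:UGW}, Construction \ref{cs:UGW} yields
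$(\Xb_{\V_1}[k],\Nh(k))\deq(X_{\V_1}[k],d_1)$ for every $k\in\N_0$. In
particular, $\Xb_{\V_1}\deq X_{\V_1}$.
\end{Theorem}

\section{The branching structure of the trajectories}\label{se:branching}

We use Bayes' rule in the following standard form
\cite[Proposition 7.27 and Corollary 7.27.1]{BS}. Let $J$ be a kernel from
$A$ to $U\times C$, where all three spaces are Polish, and let
$q(dy\gv e)$ be its marginal on $U$. Then there is a kernel $R$ from
$A\times U$ to $C$ such that $J(dy,dc\gv e)=q(dy\gv e)R(dc\gv e,y)$ for
every $e\in A$.

\subsection{Branching fields under a local update}

\begin{Definition}
Let $E$ be Polish and let $\Theta$ be a kernel from $E^2$ to $E^\N$. An
$E$-valued field $(Z_v)_{v\in\V}$ is \emph{$\Theta$-branching} if, for
every $n\ge1$, the families $Z_{C_v}$, $v\in\N^n$, are conditionally
independent given $Z_{\V_n}$, with laws $\Theta(\cdot\gv Z_v,Z_{\pi_v})$.
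The law of $Z_{\V_1}$ is unrestricted.
\end{Definition}

The next lemma is the rigorous form of \eqref{eq:brackets}.

\begin{Lemma}\label{le:bayes}
Let $Z$ be $\Theta$-branching, and let $(\xi_v)_{v\in\V}$ be i.i.d.\ and
independent of $Z$. For measurable maps $f_\rt$ and $f$ into a Polish
space, put
\[
Y_\rt=f_\rt(Z_{\V_1},\xi_\rt),\qquad
Y_v=f(Z_v,Z_{\pi_v},Z_{C_v},\xi_v),\quad v\in\V^0.
\]
Let $p(\cdot\gv a,b,c)$ be the law of $f(a,b,c,\xi_\rt)$, and choose
kernels $q$ and $R$ with
\begin{equation}\label{eq:bayes}
\Theta(dc\gv a,b)\,p(dy\gv a,b,c)=q(dy\gv a,b)\,R(dc\gv a,b,y).
\end{equation}
Then $(Z_v,Y_v)_{v\in\V}$ is $\Theta'$-branching, where
\begin{equation}\label{eq:recursion}
\Theta'\big(dc,du\gv(a,y),(b,y')\big)
=R(dc\gv a,b,y)\prod_{i\in\N}q(du_i\gv c_i,a).
\end{equation}
\end{Lemma}

\begin{proof}
Fix $n\ge1$. Given $(Z_{\V_n},\xi_{\V_{n-1}})$, the pairs $(Z_{C_v},Y_v)$,
$v\in\N^n$, are independent, and their laws are given by the left side of
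\eqref{eq:bayes} at $(a,b)=(Z_v,Z_{\pi_v})$. These laws depend only on
$Z_{\V_n}$, and $Y_{\V_{n-1}}$ is a function of
$(Z_{\V_n},\xi_{\V_{n-1}})$. So the same is true given
$(Z_{\V_n},Y_{\V_{n-1}})$. Reading these laws from the right side of
\eqref{eq:bayes} gives
\begin{align}
\Lc\big(Y_{\N^n}\gv Z_{\V_n},Y_{\V_{n-1}}\big)
 &=\bigotimes_{v\in\N^n}q(\cdot\gv Z_v,Z_{\pi_v}),\label{eq:q}\\
\Lc\big((Z_{C_v})_{v\in\N^n}\gv Z_{\V_n},Y_{\V_n}\big)
 &=\bigotimes_{v\in\N^n}R(\cdot\gv Z_v,Z_{\pi_v},Y_v).\label{eq:R}
\end{align}
Now apply \eqref{eq:R} at $n$ and then \eqref{eq:q} at $n+1$. The
conditional law of $(Z,Y)_{\N^{n+1}}$ given $(Z,Y)_{\V_n}$ is
\[
\prod_{v\in\N^n}\Big(R(dz_{C_v}\gv Z_v,Z_{\pi_v},Y_v)
\prod_{i\in\N}q(dy_{vi}\gv z_{vi},Z_v)\Big),
\]
which is the claim.
\end{proof}

\subsection{Properties of the particle system}

\begin{Proposition}\label{pr:phantom}
Assume Condition \ref{co:reg} or Condition \ref{co:GW}. For each $k$ there
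is a kernel $\gamma_k$ such that, for every $r\ge1$,
\begin{equation}\label{eq:phantom}
\Lc\big((S_v[k])_{v\in\N^r}\gv X_{\V_r}[k]\big)
=\bigotimes_{v\in\N^r}\gamma_k(\cdot\gv X_v[k],X_{\pi_v}[k]).
\end{equation}
\end{Proposition}

\begin{proof}
Under either condition there is a kernel $\Theta_0$ with
\begin{equation}\label{eq:time0}
\Lc\big(X_{C_v}(0)\gv X_{\V\setminus\V_{v+}}(0)\big)
=\Theta_0(\cdot\gv X_v(0),X_{\pi_v}(0)),\qquad v\in\V^0.
\end{equation}
This is immediate from Condition \ref{co:GW}. Under Condition
\ref{co:reg}, the kernel for $v=1$ serves for every non-root $v\in\T$,
because an automorphism sends $(\pi_v,v,v1,\dots,v(\kappa-1))$ to
$(\rt,1,11,\dots,1(\kappa-1))$. For $v\notin\T$, let
$\Theta_0(\cdot\gv\varpi,b)$ be the point mass at $(\varpi,\varpi,\dots)$.

Enumerate $\N^n$ as $v_1,v_2,\dots$. The set
$\V_n\cup C_{v_1}\cup\dots\cup C_{v_{j-1}}$ contains $v_j$ and its parent,
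and is disjoint from $\V_{v_j+}$. Revealing the families $X_{C_{v_j}}(0)$
one at a time, we see from \eqref{eq:time0} that $X_\V[0]$ is
$\Theta_0$-branching.

Next apply Lemma \ref{le:bayes} with $Z_v=X_v[k]$ and $Y_v=X_v(k+1)$. Here
$f(a,b,c,\xi)$ equals $F^k(a,\langle b,c\rangle,\xi)$ if
$a(0)\ne\varpi$, and equals $\varpi$ otherwise. By induction, $X_\V[k]$ is
$\Theta_k$-branching for every $k$, with $\Theta_{k+1}=\Theta_k'$.

Let $\gamma_k(\cdot\gv a,b)$ be the image of $\Theta_k(\cdot\gv a,b)$ under
$c\mapsto\langle b,c\rangle$ if $a(0)\ne\varpi$, and the point mass at the
empty list otherwise. Since
$S_v[k]=\langle X_{\pi_v}[k],X_{C_v}[k]\rangle$ for non-root $v\in\T$, the
branching property gives \eqref{eq:phantom}.
\end{proof}

Note that \eqref{eq:bayes} and \eqref{eq:recursion} compute $\gamma_k$
from $\Theta_0$, the update maps and the noise law alone. The next lemma
reduces each theorem to identifying its kernel with $\gamma_k$.

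\begin{Lemma}\label{le:step}
Assume Condition \ref{co:reg} or Condition \ref{co:GW}. Suppose that
$\Xb_{\V_r}[k]\deq X_{\V_r}[k]$, and that a kernel $\eta$ satisfies
\begin{equation}\label{eq:match}
\eta(\cdot\gv X_v[k],X_{\pi_v}[k])=\gamma_k(\cdot\gv X_v[k],X_{\pi_v}[k])
\quad\text{a.s.\ on }\{v\in\T\},\quad v\in\N^r.
\end{equation}
Then the local step of depth $r$ with kernel $\eta$ yields
$(\Xb_{\V_r}[k+1],\Sb_{\V_r}[k])\deq(X_{\V_r}[k+1],S_{\V_r}[k])$.
\end{Lemma}

\begin{proof}
By \eqref{eq:phantom} and \eqref{eq:match}, the lists indexed by $\N^r$
have the same conditional law, given the trajectories on $\V_r$, in both
systems. The lists indexed by $\V_{r-1}$ are the same functions of those
trajectories. Hence
$(\Xb_{\V_r}[k],\Sb_{\V_r}[k])\deq(X_{\V_r}[k],S_{\V_r}[k])$. Both systems
now apply the same update, with independent noise of the same law.
\end{proof}

\subsection{Proof of Theorem \ref{th:GW}}

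\begin{proof}
By \eqref{eq:phantom}, $\gamma_k$ is common at time $k$. Suppose that
$\Xb_{\V_2}[k]\deq X_{\V_2}[k]$, as is the case for $k=0$. Then
$(\Sb_1[k],\Xb_1[k],\Xb_\rt[k])\deq(S_1[k],X_1[k],X_\rt[k])$, so every
common kernel is a version of \eqref{eq:GWkernel}. By uniqueness of
conditional laws, it also satisfies \eqref{eq:match} with $r=2$. An
arbitrary version of \eqref{eq:GWkernel} equals $\gamma_k$ almost
everywhere for the law of $(X_1[k],X_\rt[k])$, so under the absolute
continuity hypothesis it too satisfies \eqref{eq:match}. In either case
Lemma \ref{le:step} gives $\Xb_{\V_2}[k+1]\deq X_{\V_2}[k+1]$. Equality in
law for all $k$ implies equality in law of the infinite trajectories.
\end{proof}

\subsection{A counterexample}

The choice of version in Theorem \ref{th:GW} cannot be left arbitrary.

\begin{Example}\label{ex:version}
Let $\rho_\rt=\rho=\delta_1$, so that $\T$ is a half-line. Take
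$\X=\N_0\cup\{\varpi\}$, $X_v(0)=0$ on $\T$, and $F^k(a,s,\xi)=|s|$.
Condition \ref{co:GW} holds. We have $X_\rt[1]=(0,1)$, and $X_v[1]=(0,2)$
for all other $v\in\T$. Thus \eqref{eq:GWkernel} determines $\gb_1$ only
at $((0,2),(0,1))$, while the update of the vertex $11$ evaluates it at
$((0,2),(0,2))$. A version concentrated there on lists of length three
gives $\Xb_{11}(2)=3$, whereas $X_{11}(2)=2$.
\end{Example}

\section{Regular and unimodular Galton-Watson trees}\label{se:reroot}

\subsection{Reading the kernel at the root}

Let $w=d_\rt/d_1$ on $\{1\in\T\}$, and $w=0$ otherwise. On a regular tree,
$w=1$.

\begin{Proposition}\label{pr:reroot}
Assume Condition \ref{co:reg} or Condition \ref{co:UGW}, and fix $k$. Let
$\eta$ be a kernel such that, for each Borel set $B$, almost surely
\begin{equation}\label{eq:eta}
\eta(B\gv X_\rt[k],X_1[k])\;\E\big[w\gv X_\rt[k],X_1[k]\big]
=\E\big[w\,1_B(S_\rt[k])\gv X_\rt[k],X_1[k]\big].
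\end{equation}
Then $\eta$ satisfies \eqref{eq:match} with $r=1$.
\end{Proposition}

\begin{proof}
We omit $[k]$ from the notation, and read an average over an empty set as
zero. We first show that, for bounded measurable $h\ge0$,
\begin{equation}\label{eq:flip}
\E\Big[\frac1{d_\rt}\sum_{v\in N_\rt}h(X_v,X_\rt,S_v)\Big]
=\E\big[w\,h(X_\rt,X_1,S_\rt)\big].
\end{equation}
Let $X^{g,x}$ and $S^{g,x}$ denote the result of running \eqref{eq:dyn} up
to time $k$ on a fixed locally finite graph $g$, from fixed initial states
$x$. For adjacent vertices $o,o'$ of $g$ put
\[
H(g,x,o,o')=\frac{1}{\deg_g(o')}\,
\E\big[h(X^{g,x}_o,X^{g,x}_{o'},S^{g,x}_o)\big],
\]
and put $H=0$ for other pairs. This function is bounded. It is invariant
under isomorphisms, since the noises are i.i.d.\ and $F^k$ sees only an
unordered list. It depends on a finite marked neighborhood of $o$ and
$o'$, and is Borel by Fubini's theorem. Abbreviate
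$H(o,o')=H(\T,X_\T(0),o,o')$. Because the noise is independent of
$(\T,X_\T(0))$, the two sides of \eqref{eq:flip} are the outer terms of
\[
\E\sum_{v\in N_\rt}H(v,\rt)=\E\sum_{v\in N_\rt}H(\rt,v)
=\E\big[d_\rt H(\rt,1);\ 1\in\T\big].
\]
The first equality is Condition \ref{co:UGW}(b). The second follows from
Condition \ref{co:UGW}(a), on conditioning on $d_\rt$ and exchanging the
subtrees at $v$ and $1$. Under Condition \ref{co:reg} both equalities hold
because some automorphism sends any given directed edge to $(\rt,1)$. This
proves \eqref{eq:flip}.

Define a finite measure on pairs of trajectories by
\[
m(A)=\E\Big[\frac1{d_\rt}\sum_{v\in N_\rt}1_A(X_v,X_\rt)\Big].
\]
Take $h(a,b,s)=1_A(a,b)1_B(s)$ in \eqref{eq:flip}. On the left side,
condition on $X_{\V_1}$, which determines $N_\rt$, and use
\eqref{eq:phantom}. We obtain
\begin{equation}\label{eq:disint}
\int_A\gamma_k(B\gv\cdot)\,dm=\E\big[w\,1_A(X_\rt,X_1)1_B(S_\rt)\big].
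\end{equation}
With $B$ the whole space, this says $m(A)=\E[w\,1_A(X_\rt,X_1)]$. Hence,
by \eqref{eq:eta}, the right side of \eqref{eq:disint} also equals
$\int_A\eta(B\gv\cdot)\,dm$. Letting $B$ run through a countable
generating algebra shows that $\eta=\gamma_k$ outside an $m$-null set. By
the definition of $m$, almost surely no pair $(X_v,X_\rt)$ with
$v\in N_\rt$ lies in that set. This is \eqref{eq:match}.
\end{proof}

\subsection{Proofs of Theorems \ref{th:reg} and \ref{th:UGW}}

\begin{proof}[Proof of Theorem \ref{th:reg}]
Suppose $\Xb_{\V_1}[k]\deq X_{\V_1}[k]$, as is the case for $k=0$. Then
$\gb_k$ satisfies \eqref{eq:eta}, since $w=1$. Proposition
\ref{pr:reroot} and Lemma \ref{le:step} give
$\Xb_{\V_1}[k+1]\deq X_{\V_1}[k+1]$, and the theorem follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:UGW}]
Suppose $(\Xb_{\V_1}[k],\Nh(k))\deq(X_{\V_1}[k],d_1)$, as is the case for
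$k=0$. Then $(\Xb_{\V_1}[k],\bar w)\deq(X_{\V_1}[k],w)$. The weight $w$ is
integrable, and it is positive exactly on the event $\{1\in\T\}$, which is
determined by $X_1[k]$. So \eqref{eq:UGWkernel} is well defined, and
$\gb_k$ satisfies \eqref{eq:eta}. Proposition \ref{pr:reroot} and Lemma
\ref{le:step} give
\[
\big(\Xb_{\V_1}[k+1],|\Sb_1[k]|\big)\deq\big(X_{\V_1}[k+1],|S_1[k]|\big).
\]
As $|\Sb_1[k]|=\Nh(k+1)$ and $|S_1[k]|=d_1$, the induction is complete.
\end{proof}

\begin{Remark}
Deleting the factor $1/\deg_g(o')$ from $H$ removes $1/d_\rt$ from
\eqref{eq:flip} and from $m$, and replaces $w$ by $d_\rt$. The measure $m$
is still finite, since $\E d_\rt<\infty$, and the rest of the proof is
unchanged. One may therefore take $\bar w=|\Sb_\rt[k]|$ in
\eqref{eq:UGWkernel}, and $\Nh$ is then not needed to run the recursion.
Weighting by the root degree alone also appears in the equations for jump
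processes in \cite{CDR}.
\end{Remark}

\begin{Remark}
The Galton-Watson law of $\T$ was never used, only the properties (a) and
(b) listed in Conditions \ref{co:GW} and \ref{co:UGW}. For example,
Theorem \ref{th:GW} also holds for multitype Galton-Watson trees and
periodic trees when the initial state of each vertex is its type.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{AL} D. Aldous and R. Lyons, \emph{Processes on unimodular random
networks}, Electron. J. Probab. \textbf{12} (2007), 1454--1508.

\bibitem{BBS} \'A. Backhausz, C. Bordenave and B. Szegedy,
\emph{Typicality and entropy of processes on infinite trees},
arXiv:2102.02653.

\bibitem{BS} D. P. Bertsekas and S. E. Shreve, \emph{Stochastic Optimal
Control: The Discrete-Time Case}, Academic Press, 1978.

\bibitem{Bowen} L. Bowen, \emph{Nonabelian free group actions: Markov
processes, the Abramov-Rohlin formula and Yuzvinskii's formula},
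arXiv:0806.4420.

\bibitem{CDR} J. Cocomello, M. Davydov and K. Ramanan, \emph{Tractable
description of hydrodynamic limits of a class of interacting jump
processes on sparse graphs}, arXiv:2502.05156.

\bibitem{DA} P. Delgosha and V. Anantharam, \emph{A notion of entropy for
stochastic processes on marked rooted graphs}, arXiv:1908.00964.

\bibitem{KM} Y. Kanoria and A. Montanari, \emph{Majority dynamics on trees
and the dynamic cavity method}, Ann. Appl. Probab. \textbf{21} (2011),
1694--1748.

\bibitem{LRWconvergence} D. Lacker, K. Ramanan and R. Wu, \emph{Local weak
convergence for sparse networks of interacting processes}, Ann. Appl.
Probab. \textbf{33} (2023), no.~2.

\bibitem{LRWdiffusion} D. Lacker, K. Ramanan and R. Wu, \emph{Marginal
dynamics of interacting diffusions on unimodular Galton-Watson trees},
Probab. Theory Related Fields \textbf{187} (2023), 817--884.

\bibitem{LRW} D. Lacker, K. Ramanan and R. Wu, \emph{Marginal dynamics of
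probabilistic cellular automata on trees}, arXiv:2510.22533.

\bibitem{NB} I. Neri and D. Boll\'e, \emph{The cavity approach to parallel
dynamics of Ising spins on a graph}, arXiv:0905.3260.

\end{thebibliography}

\end{document}
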